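# The Laplacian with a non-local perturbation: heat kernel bounds from cosh ≥ 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J.-M. Wang's theorems on the heat kernel of $\Delta+S^b$, where $S^b$ is a stable-like operator with a bounded measurable coefficient. The proof covers existence, uniqueness, positivity, the Feller process, and the two-sided estimates, including those for jumps of finite range. The main observation is that a Lévy heat kernel, multiplied by an explicit function of time, is an exact sub- or supersolution. This gives a comparison theorem that is sharper than the known estimates and holds for all times.

## 1. Results

### Notation

Let $d\ge1$, $0<\beta<2$ and $\nu(dz)=|z|^{-d-\beta}dz$. A *coefficient* is a bounded measurable function $b$ on $\mathbb R^d\times\mathbb R^d$ with $b(x,z)=b(x,-z)$. We write $\|b\|$ for its $L^\infty$ norm. Put
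$$\delta_zf(x)=\tfrac12\big(f(x+z)+f(x-z)\big)-f(x),$$
$$S^bf(x)=\int\delta_zf(x)\,b(x,z)\,\nu(dz),\qquad |S|f(x)=\int|\delta_zf(x)|\,\nu(dz),\qquad L^b=\Delta+S^b .$$
If $f$ is bounded and $|S|f(x)<\infty$, then by symmetry
$$S^bf(x)=\mathrm{p.v.}\int\big(f(x+z)-f(x)\big)\,b(x,z)\,\nu(dz).$$
For $f\in C_b^2$ this also equals the usual integral compensated by $\nabla f(x)\cdot z\,1_{|z|\le1}$.

Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For a coefficient $k=k(z)\ge0$ that does not depend on $x$, let $\mu_t^k$ be the probability measure with Fourier transform $e^{-t\psi_k}$, where
$$\psi_k(\xi)=\int(1-\cos\xi\cdot z)\,k(z)\,\nu(dz).$$
Set $u^k_t=G_t*\mu^k_t$. By Fourier inversion, $u^k$ is smooth for $t>0$ and $\partial_tu^k=L^ku^k$.

Let $\mathcal A>0$ be the constant for which $S^{\mathcal A}=\Delta^{\beta/2}$. The reference kernels are:

- $p_a(t,\cdot)=u_t^{\mathcal Aa}$, the heat kernel of $\Delta+a\Delta^{\beta/2}$. In particular $p_0=G$.
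- $\bar p(t,\cdot)$, the density of $\mu^k_t$ for $k=\mathcal A1_{|z|\le1}$. It is bounded and continuous, since $\psi_k(\xi)\ge|\xi|^\beta-C$.

A *kernel* is a measurable function $F(t,x,y)$ on $(0,\infty)\times\mathbb R^d\times\mathbb R^d$. A function $F_t(x)$ is regarded as the kernel $F_t(x-y)$. Operators act on kernels in the variable $x$, and
$$(F\circledast F')(t,x,y)=\int_0^t\!\!\int F(t-s,x,z)F'(s,z,y)\,dz\,ds .$$
Throughout, $v=x-y$.

### The theorem

**Theorem 1.** *Let $b$ be a coefficient and $K=S^bG$.*

**(A) Existence and uniqueness.** *There is exactly one continuous kernel $q$ such that*
$$q(r+t,x,y)=\int q(r,x,z)\,q(t,z,y)\,dz\qquad(r,t>0)\tag{1}$$
*and, for some $t_0,c_1,c_2>0$,*
$$q=G+q\circledast K\quad\text{and}\quad|q(t,x,y)|\le c_1p_1(t,c_2v)\qquad(t\le t_0).\tag{2}$$
*Write $T_tf(x)=\int q(t,x,y)f(y)\,dy$. The following hold for all $t>0$.*

- (i) *$q=\sum_{n\ge0}q^{(n)}$, where $q^{(0)}=G$ and $q^{(n+1)}=q^{(n)}\circledast K$.*
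- (ii) *$|S|q<\infty$ everywhere, and $q=G+q\circledast K=G+G\circledast S^bq$.*
- (iii) *$T_t1=1$.*
- (iv) *$T_tf-f=\int_0^tT_sL^bf\,ds$ for $f\in C_b^2$.*
- (v) *If $\|b\|\le A$, then $|q(t,x,y)|\le4e^{Ct}p_{\|b\|}(t,v/\rho_0)$, with $C=C(d,\beta,A)$ and $\rho_0=\rho_0(d,\beta)\ge1$.*

**(B) Positivity.** *We have $q\ge0$ if and only if $b\ge0$ a.e., and then $q>0$. If $b(\cdot,z)$ is continuous for a.e. $z$, an equivalent condition is that $b(x,\cdot)\ge0$ a.e. for every $x$.*

**(C) Estimates.** *Let $m,M,A$ be constants with $0\le m\le b\le M\le A$ a.e., and let $t\le1$. Then*
$$C_1\,p_m(t,C_2v)\le q(t,x,y)\le C_3\,p_M(t,C_4v).\tag{3}$$
*If also $b(x,z)\ge\varepsilon$ for $|z|\le\lambda$, where $\varepsilon,\lambda>0$, then*
$$q(t,x,y)\ge C_5\Big(t^{-d/2}\wedge\big(p_m(t,C_6v)+\bar p(t,C_6v)\big)\Big).\tag{4}$$
*If $b(x,z)=0$ for $|z|>\lambda$, then*
$$q(t,x,y)\le C_7\Big(t^{-d/2}\wedge\big(p_0(t,C_8v)+\bar p(t,C_8v)\big)\Big).\tag{5}$$
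*The positive constants $C_i$ depend only on $d,\beta,A$, and on $\varepsilon,\lambda$ where these occur.*

**(D) The process.** *If $b\ge0$ a.e., then $q$ is the transition density of a conservative Feller process $X$ with càdlàg paths, unique in law. It is strong Feller and has Lévy system $(J(x,y)dy,t)$, where $J(x,y)=b(x,y-x)|x-y|^{-d-\beta}$. That is,*
$$\mathbb E_x\sum_{0<s\le\tau}F(s,X_{s-},X_s)=\mathbb E_x\int_0^\tau\!\!\int F(s,X_s,y)J(X_s,y)\,dy\,ds\tag{6}$$
*for every stopping time $\tau$ and every Borel $F\ge0$ with $F(s,y,y)=0$.*

### Previous work

Theorem 1 is due to Wang [1], apart from two small strengthenings. Here (i) holds for all times, and the first equivalence in (B) needs no continuity of $b$.

It contains Theorems 1.1–1.3, Theorem 1.5 and Corollary 1.6 of the arXiv version of [1]. For the estimates there, take $m=\inf_x\operatorname{ess\,inf}_zb(x,z)$ and $M=\operatorname{ess\,sup}b$. The two-sided finite-range estimate is (4) together with (5), with $m=0$.

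Wang's proof builds on Chen and Wang [2] and has four main parts:

1. The series is bounded by pointwise convolution inequalities and a rescaling argument.
2. Positivity comes from the Hille–Yosida–Ray and Courrège theorems, followed by mollification of $b$ and equicontinuity estimates.
3. The lower bounds come from the Lévy system, exit and hitting estimates, and chaining.
4. The bound (5) comes from an induction using the strong Markov property.

That proof also uses the explicit estimates of $p_a$ by Song–Vondraček [5] and Chen–Kumagai [6], and of $\bar p$ by Chen–Kim–Kumagai [7].

The other proof I know is by Chen, Hu, Xie and Zhang [3]; see also the survey [4]. For $d\ge2$ they treat more general operators, with variable diffusion, drift and non-even jump coefficients. They bound the series by 3P inequalities and fractional derivative estimates. They then use a maximum principle for positivity, a probabilistic argument for the lower bound, and a separate treatment of finite range.

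### What is new

Define
$$\ell(t)=\int\big(1-e^{-|z|^2/4t}\big)\,\nu(dz)=\ell(1)\,t^{-\beta/2},\qquad \Lambda(t)=\int_0^t\ell(s)\,ds=\frac{\ell(1)\,t^{1-\beta/2}}{1-\beta/2}.$$
Positivity and all of (C) follow from one statement, which to my knowledge is new.

**Theorem 2 (comparison).** *Let $k=k(z)$ be a coefficient that does not depend on $x$. For all $t>0$ and $x,y\in\mathbb R^d$:*
$$0\le k\le b\ \text{ a.e.}\quad\Longrightarrow\quad q(t,x,y)\ge e^{-\|b-k\|\Lambda(t)}\,u^k_t(x-y),$$
$$0\le b\le k\ \text{ a.e.}\quad\Longrightarrow\quad q(t,x,y)\le e^{\|b-k\|\Lambda(t)}\,u^k_t(x-y).$$

Unlike (3)–(5), these bounds do not dilate the space variable. Their constants tend to $1$ as $t\to0$, and they are equalities when $b=k$.

The second simplification is that the series is dominated through one exact identity, (10) below. As a result we never estimate the spatial decay of $S^bG$, $p_a$ or $\bar p$. We need no 3P inequality, approximation of $b$, exit time estimate or chaining. The process appears only in the proof of (D), and no result of [1]–[7] is used.

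The method relies on the exact Gaussian kernel and on the evenness of $b$. It does not give the full generality of [3].

Several ingredients are classical: Duhamel's series, sub- and supersolutions, and the derivation of a Lévy system from a martingale problem. Inequality (8) is an elementary finite-difference relative of Hamilton's estimate $\nabla^2\log u\ge-I/2t$ [8]. Dominating a perturbation series by a second transition density is familiar from Schrödinger perturbations; see [9].

**Null sets.** Changing $b$ on a null set changes $S^bf(x)$ only for $x$ in a null set that does not depend on $f$. This affects neither $q$ nor any integral identity above. We may therefore assume that a.e. bounds on $b$ hold everywhere.

## 2. Two lemmas

Put $H_t=S^1G_t+2\ell(t)G_t$. Both the $L^1$ norm and the supremum of $\delta_zG_1$ are $O(1\wedge|z|^2)$. Hence $S^1G_1$ is bounded, continuous and integrable, with integral zero. By scaling,
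$$\int H_t=2\ell(t),\qquad |H_t|\le Ct^{-(d+\beta)/2}.\tag{7}$$

**Lemma 3.** *Let $u=G_t*\mu$, where $\mu$ is a probability measure.*

- (a) *If $0\le b\le c$ for a constant $c$, then $S^bu\ge-c\,\ell(t)\,u$.*
- (b) *$|S|u\le H_t*\mu$. In particular $H\ge|S|G\ge0$ and $|K|\le\|b\|H$.*

*Proof.* We have
$$\tfrac12\big(G_t(x+z)+G_t(x-z)\big)=G_t(x)\,e^{-|z|^2/4t}\cosh\frac{x\cdot z}{2t}\ \ge\ G_t(x)\,e^{-|z|^2/4t}.$$
Convolving with $\mu$ gives
$$\delta_zu\ge-\big(1-e^{-|z|^2/4t}\big)\,u.\tag{8}$$
Integrating against $b\,\nu$ gives (a). Since $|r|=r+2r^-$ for real $r$, (8) also gives $|S|u\le S^1u+2\ell(t)u=H_t*\mu$. ∎

Call a kernel $F$ *tame* if $|F(t,x,y)|\le F^*_t(x-y)$ for some $F^*$ such that

- $\|F_t^*\|_1$ is integrable on every interval $(0,t_0)$, and
- $\sup F_t^*$ is locally bounded on $(0,\infty)$.

If $F$ and $F'$ are tame, splitting the time integral at $s=t/2$ shows that $F\circledast F'$ converges absolutely everywhere and is tame. So $\circledast$ is associative on tame kernels. The kernels $G$, $u^k$, $H$ and $K$ are tame.

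**Lemma 4 (Gronwall).** *If $D,R\ge0$ are tame and $D\le D\circledast R$ for $t\le t_0$, then $D=0$ for $t\le t_0$.*

*Proof.* Choose $\theta$ with $\int_0^{t_0}e^{-\theta s}\|R^*_s\|_1\,ds\le\frac12$, and fix $x$. The finite number $I=\int_0^{t_0}\!\int e^{-\theta t}D(t,x,y)\,dy\,dt$ satisfies $I\le I/2$. So $D(\cdot,x,\cdot)=0$ a.e. Then $D\circledast R$, and hence $D$, vanishes at every $(t,x,y)$ with $t\le t_0$. ∎

We also record a dilation inequality:
$$p_{\rho^\beta a}(t,\rho v)\le p_a(t,v)\qquad(a\ge0,\ \rho\ge1).\tag{9}$$
It holds because $\mu_t^{\mathcal A\rho^\beta a}$ is the image of $\mu_t^{\mathcal Aa}$ under $z\mapsto\rho z$, and $G_t(\rho(v-z))\le G_t(v-z)$. Fix $\rho_0\ge1$ with $\rho_0^\beta\ge\max\{\mathcal A,4/\mathcal A\}$.

## 3. Proof of (A)

### Step 1. A majorant for the series

Take any $a\ge\|b\|$, and put $u=u^{4a}$ and $w(t)=e^{-8a\Lambda(t)}$. We claim that
$$u=wG+4a\,u\circledast(wH).\tag{10}$$
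Write $\psi=\psi_{4a}$. Since $w'=-8a\ell w$, the Fourier transform of $4a\,w(s)H_s$ is $-e^{-s|\xi|^2}\big(w(s)\psi(\xi)+w'(s)\big)$. So the transform of $u_{t-s}*4a\,w(s)H_s$ is
$$-e^{-t|\xi|^2}\,\partial_s\big[w(s)\,e^{-(t-s)\psi(\xi)}\big].$$
This is integrable in $(s,\xi)\in(0,t)\times\mathbb R^d$. Inverting the transform and integrating in $s$ gives (10).

Since $\Lambda$ grows sublinearly, there is $\omega\ge0$ with $e^{-\omega t}\le2w(t)$ for all $t$. It can be chosen to depend only on $d$, $\beta$ and an upper bound for $a$. Let $U_t=2e^{\omega t}u_t$. Both terms on the right of (10) are nonnegative, so
$$G\le u/w\le U,\qquad U\circledast aH\le e^{\omega t}\,4a\,u\circledast(wH)\le\tfrac12U.$$
As $|K|\le aH$, induction gives $|q^{(n)}|\le2^{-n}U$. Thus $q:=\sum_nq^{(n)}$ converges locally uniformly for all $t>0$, and
$$q=G+q\circledast K,\qquad|q|\le2U.\tag{11}$$

The kernel $q$ does not depend on $a$. If $M\ge0$ and $\rho\ge1$ are such that $a:=\mathcal A\rho^\beta M/4\ge\|b\|$, then (11) and (9) give
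$$|q(t,x,y)|\le4e^{\omega t}p_{\rho^\beta M}(t,v)\le4e^{\omega t}p_M(t,v/\rho).$$
The choice $M=\|b\|$, $\rho=\rho_0$ proves (v). The choice $M=1$ with $\rho$ large proves the bound in (2).

### Step 2. Continuity

The function $U$ is continuous, and so is $\int U_t=2e^{\omega t}$. The generalized dominated convergence theorem therefore gives:

> (∗) If $F$ is a continuous kernel with $|F|\le CU$, then $(t,x)\mapsto F(t,x,\cdot)$ is continuous into $L^1$.

Suppose $q^{(n)}$ is continuous, and write
$$q^{(n+1)}(t,x,y)=t\int_0^1\Big[\int q^{(n)}(t-t\sigma,x,z)\,K(t\sigma,z,y)\,dz\Big]d\sigma .$$
The function $K(s,z,y)$ is continuous in $(s,y)$, and bounded for $s$ away from $0$. By (∗), the bracket is continuous in $(t,x,y)$ for each $\sigma\in(0,1)$.

The bracket is also $O(\sigma^{-\beta/2})$, locally uniformly in $t$. To see this, use the first part of (7) for $\sigma\le\frac12$ and the second for $\sigma>\frac12$. By dominated convergence $q^{(n+1)}$ is continuous. Hence $q$ is continuous, and (∗) applies to it.

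### Step 3. The semigroup property and uniqueness

Write $q_t=q(t,\cdot,\cdot)$, and denote composition of spatial kernels by juxtaposition. By Fubini, $K_sG_t=K_{s+t}$. Fix $r>0$. From $q_t=G_t+\int_0^tq_sK_{t-s}\,ds$ we obtain
$$q_{r+t}=q_rG_t+\int_0^tq_{r+s}K_{t-s}\,ds,\qquad q_rq_t=q_rG_t+\int_0^t(q_rq_s)K_{t-s}\,ds .$$
So the tame kernel $D_t=|q_{r+t}-q_rq_t|$ satisfies $D\le D\circledast aH$. Lemma 4 gives (1).

If $\tilde q$ also satisfies (1) and (2), then $|q-\tilde q|$ satisfies the same inequality for small $t$. Thus $\tilde q=q$ for small $t$ by Lemma 4, and for all $t$ by (1).

### Step 4. The second Duhamel formula

Let $\tilde H_s=ae^{-\omega s}H_s$. Its total space-time integral is
$$\int_0^\infty2a\,\ell(s)e^{-\omega s}ds\le\int_0^\infty4a\,\ell(s)w(s)\,ds\le\tfrac12.$$
So $\tilde H^{\circledast n}$ has total integral at most $2^{-n}$.

In the integral defining $\tilde H^{\circledast n}_t$, one of the $n$ time increments is at least $t/n$. Bound that factor by (7) and integrate the others. This gives
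$$e^{-\omega t}|K^{\circledast n}|\le\tilde H_t^{\circledast n}\le Ca\,n\,2^{1-n}(n/t)^{(d+\beta)/2}.$$
Hence $\Phi=\sum_{n\ge1}K^{\circledast n}$ is tame, and $q=G+G\circledast\Phi$. It follows that $|S|q\le H+H\circledast|\Phi|<\infty$ everywhere. By Fubini, $S^bq=K+K\circledast\Phi=\Phi$. This proves (ii).

### Step 5. The generator

Let $P_tf=G_t*f$. For bounded $f$, (11) gives
$$T_tf=P_tf+\int_0^tT_sS^bP_{t-s}f\,ds.\tag{12}$$
Here $|T_sf|\le4e^{\omega s}\|f\|_\infty$ and $|S|P_sf\le H_s*|f|\le2\ell(s)\|f\|_\infty$. In particular,
$$\sup|T_tf-P_tf|\le8a\,e^{\omega t}\Lambda(t)\,\|f\|_\infty.\tag{13}$$

Now let $f\in C_b^2$. Apply (12) to $\Delta f$, integrate in time, and use $\int_0^rP_s\Delta f\,ds=P_rf-f$. The bounds just stated justify Fubini's theorem, and we get
$$\int_0^tT_s\Delta f\,ds=P_tf-f+\int_0^tT_sS^b(P_{t-s}f-f)\,ds=T_tf-f-\int_0^tT_sS^bf\,ds .$$
This is (iv). Taking $f=1$ gives (iii). ∎

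## 4. Proof of Theorem 2

For $k=k(z)\ge0$ and $c\in\mathbb R$, put
$$g_t=e^{c\Lambda(t)}u^k_t,\qquad R=(L^b-\partial_t)g=e^{c\Lambda}\big(S^{b-k}u^k-c\,\ell\,u^k\big).$$
By Lemma 3(b) and (7), $R$ is tame. We first verify Duhamel's formula with $g$ in place of $G$:
$$q=g+q\circledast R.\tag{14}$$

Fix $t,x,y$. For $0<s<t$ let $f_s=g_s(\cdot-y)$ and $\varphi(s)=T_{t-s}f_s(x)$. By Fourier inversion, $s\mapsto f_s$ is a $C^1$ map from $(0,\infty)$ into $C_b^2$. By (iv) and (∗), $\varphi$ is therefore $C^1$, with
$$\varphi'(s)=T_{t-s}(\partial_s-L^b)f_s(x)=-\int q(t-s,x,z)R(s,z,y)\,dz .$$
As $s\uparrow t$, (iv) gives $\varphi(s)\to g_t(x-y)$. As $s\downarrow0$, the measures $f_s(z)\,dz$ converge weakly to the unit mass at $y$. Since $q$ is bounded and continuous for times near $t$, we get $\varphi(s)\to q(t,x,y)$. Integrating $\varphi'$ proves (14).

*Lower bound.* Let $0\le k\le b$ and take $c=-\|b-k\|$. Lemma 3(a), applied to the coefficient $b-k$, says that $R\ge0$. Since $g\ge0$, (14) gives
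$$q^-\le q^-\circledast R.$$
So $q\ge0$ by Lemma 4. Now (14) gives $q\ge g$.

*Upper bound.* Let $0\le b\le k$ and take $c=\|b-k\|$. Lemma 3(a), applied to $k-b$, says that $R\le0$. We know that $q\ge0$, from the lower bound with the zero coefficient in place of $k$. So (14) gives $q\le g$. ∎

## 5. Proof of (C)

### Proof of (3)

Let $\rho\ge\rho_0$. Then $\mathcal A\rho^{-\beta}m\le b\le\mathcal A\rho^\beta M$. Apply Theorem 2 with these two constant coefficients, and then apply (9). For all $t>0$ we get
$$e^{-A\Lambda(t)}\,p_m(t,\rho v)\le q(t,x,y)\le e^{\mathcal A\rho^\beta A\Lambda(t)}\,p_M(t,v/\rho).\tag{15}$$
This contains (3).

### The truncated kernels

The only further property of $\bar p(t,\cdot)$ that we need is that it is *radially decreasing*, meaning a nonincreasing function of $|v|$. This is a special case of a theorem of Watanabe [10]. We include the short proof.

A nonnegative, integrable, radially decreasing function is a mixture of indicators of centred balls. The convolution of two such indicators is radially decreasing. So this class of functions is closed under convolution. With $j_n(z)=(n\wedge\mathcal A|z|^{-d-\beta})1_{|z|\le1}$ and $\eta>0$, it therefore contains
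$$e^{-t\|j_n\|_1}\sum_{i\ge0}\frac{t^i}{i!}\,G_\eta*j_n^{*i}.$$
By Fourier inversion, these functions converge pointwise to $G_\eta*\bar p(t,\cdot)$ as $n\to\infty$. Letting $\eta\to0$ proves the claim.

For $r>0$ let $k_r(z)=\mathcal Ar^\beta1_{|z|\le r}$. Since $\psi_{k_r}(\xi)=\psi_{k_1}(r\xi)$, we have
$$u^{k_r}_t(v)=\int G_t(z)\,h(v-z)\,dz,\qquad\text{where }h(v)=r^{-d}\,\bar p(t,v/r).$$
Both $G_t$ and $h$ are radially decreasing probability densities. For every $z$, either $|z|\ge|v|/2$ or $|v-z|\ge|v|/2$. Also $G_t\le t^{-d/2}$. Hence
$$u_t^{k_r}(v)\le t^{-d/2}\wedge\big(G_t(v/2)+h(v/2)\big).\tag{16}$$
Keeping only $|z|\le\sqrt t$ in the integral gives
$$u_t^{k_r}(v)\ge c_d\,h(2v)\quad\text{for }|v|\ge\sqrt t,\qquad\text{where }c_d=\int_{|z|\le1}G_1 .\tag{17}$$

### Proof of (5)

Choose $r\ge\max\{1,\lambda\}$ with $\mathcal Ar^\beta\ge A$. Then $0\le b\le k_r$. Theorem 2 and (16) give (5), with $C_7=e^{\mathcal Ar^\beta\Lambda(1)}$ and $C_8=1/(2r)$.

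### Proof of (4)

Choose $r\le\min\{1,\lambda,2/\rho_0\}$ with $\mathcal Ar^\beta\le\varepsilon$, so that $k_r\le b$. Put $C_6=2/r$.

If $|v|\ge\sqrt t$, Theorem 2 and (17) give
$$q(t,x,y)\ge c_d\,e^{-A\Lambda(1)}\,\bar p(t,C_6v).$$
Averaging this with the lower bound in (15) for $\rho=C_6$ gives (4).

If $|v|<\sqrt t$, Theorem 2 with $k=0$ gives $q(t,x,y)\ge e^{-A\Lambda(1)}G_t(v)\ge c\,t^{-d/2}$, and (4) follows again. ∎

## 6. Proofs of (B) and (D)

In this section $\phi,f\ge0$ denote functions in $C_c^\infty$ with disjoint supports. For such a pair,
$$\phi(x)L^bf(x)=\phi(x)\int f(y)J(x,y)\,dy.\tag{18}$$

### Proof of (B)

If $b\ge0$ a.e., Theorem 2 gives $q\ge e^{-\|b\|\Lambda}G>0$.

Conversely, suppose $q\ge0$. Use (iv), (13), and the fact that $P_s\phi\to\phi$ in $L^1$. As $t\downarrow0$,
$$0\le\frac1t\int\phi\,T_tf\,dx=\frac1t\int_0^t\!\!\int\phi\,T_sL^bf\,dx\,ds\ \longrightarrow\ \int\phi\,L^bf\,dx .$$
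By (18), $\iint\phi(x)f(y)J(x,y)\,dy\,dx\ge0$. Taking $\phi$ and $f$ to be approximate identities at two distinct points shows that $J\ge0$ a.e. That is, $b\ge0$ a.e.

Finally, suppose that $b\ge0$ a.e. and that $b(\cdot,z)$ is continuous for a.e. $z$. For a.e. $z$, the function $b(\cdot,z)$ is then continuous and a.e. nonnegative, so it is nonnegative at every $x$. The reverse implication follows from Fubini's theorem. ∎

### Proof of (D)

By (1), (iii) and (B), $(T_t)$ is a conservative Markov semigroup. It is strong Feller by (∗). It preserves the space $C_\infty$ of continuous functions vanishing at infinity, because $q\le2U$ and $U_t\in L^1$. It is strongly continuous on $C_\infty$ by (13).

Every conservative Feller semigroup is the transition semigroup of a Markov process with càdlàg paths, whose law is determined by the starting point [11, Chapter 4, Theorems 1.1 and 2.7]. This gives $X$.

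It remains to prove (6). By (iv) and the Markov property,
$$N_t=f(X_t)-f(X_0)-\int_0^tL^bf(X_s)\,ds$$
is a càdlàg martingale, bounded on bounded time intervals. Let $(t_i)$ be a partition of $[r,t]$. Since $\phi f=0$,
$$\sum_i\phi(X_{t_i})(N_{t_{i+1}}-N_{t_i})=\sum_i\phi(X_{t_i})f(X_{t_{i+1}})-\sum_i\phi(X_{t_i})\int_{t_i}^{t_{i+1}}L^bf(X_s)\,ds .$$
The left side has conditional mean zero given the past $\mathcal F_r$. It is bounded in $L^2$, uniformly over partitions.

The paths are càdlàg, and the supports of $\phi$ and $f$ are a positive distance apart. So, by (18), as the mesh tends to $0$ the right side converges pathwise to
$$\sum_{r<s\le t}\phi(X_{s-})f(X_s)-\int_r^t\phi(X_s)\int f(y)J(X_s,y)\,dy\,ds .$$
By uniform integrability, this limit also has conditional mean zero.

Thus the expected sum over jumps equals the expected integral against $J$, and both are finite, for every integrand
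$$1_\Gamma\,1_{(r,t]}(s)\,\phi(x)f(y),\qquad\Gamma\in\mathcal F_r.$$
The complement of the diagonal is a countable union of products of two balls with disjoint closures. The monotone class theorem therefore extends the equality to all nonnegative predictable integrands that vanish on the diagonal. The integrand $1_{\{s\le\tau\}}F(s,x,y)$ gives (6). ∎

This completes the proof of Theorem 1.
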